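\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}
\title{Sharp asymptotics for the number of words of linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a function $f$ with $m+1\le f(m)=O(m)$ we count the words of length $n$ that occur in some infinite word whose complexity is at most $f$. If $f(m)\sim\alpha m$ with $\alpha>1$, we prove that their number is
$$\exp\Bigl((1+o(1))\,\frac{\log^2 n}{2\log\rho}\Bigr),$$
where $\rho$ is the root of an explicit equation (the golden ratio for $\alpha=2$). We also determine the order of the logarithm of this number for every increasing integer-valued $f$ in this range, which was open for $f(m)<2m$. The same results are obtained for finite words, with a different $\rho$.
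\end{abstract}

\section{Introduction}

The complexity function $p_w(m)$ of a finite or infinite word $w$ is the number of its different factors of length $m$. Words whose complexity is at most linear are central in symbolic dynamics and in the study of expansions of real numbers. They also appear in data compression, where $\max_m p_w(m)/m$, called the substring complexity, measures the repetitiveness of a string \cite{RRRS,KNP}. In both settings one needs to know how many such words there are.

Fix an alphabet of $q\ge2$ letters, containing $0$ and $1$, and a function $f$ with
$$m+1\le f(m)=O(m)\qquad(m\ge1).$$
We consider three counting functions:
\begin{itemize}
\item $N_2(n)$ is the number of words $u$ of length $n$ with $p_u\le f$;
\item $N_1(n)$ is the number of words of length $n$ that occur in some one-sided infinite word $w$ with $p_w\le f$;
\item $N_0(n)$ is defined like $N_1(n)$, but $w$ is required to be recurrent, that is, each of its factors occurs infinitely often.
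\end{itemize}
Clearly $N_0\le N_1\le N_2$. The index is the number of ends near which a word can contain factors that are never repeated.

The function $N_1$ was introduced by Mauduit and Moreira \cite{MM10}, who asked how fast it grows for linear $f$. In \cite{MM12} they also asked for sharp estimates of the generalized Hausdorff measure of the set of reals whose expansion has linear complexity. Sturmian words have $(1+o(1))n^3/\pi^2$ factors of length $n$ in total \cite{Mig}, so $N_1$ is at least cubic. The Lempel--Ziv estimate of Raskhodnikova et al.\ \cite{RRRS} gives $\log N_2(n)=O(\log^2n)$. Kociumaka, Navarro and Prezza \cite{KNP} obtained a lower bound of the same order for $f(m)=2m$, from words whose ones are placed at geometrically increasing distances. Stucky-Mack \cite{SM} recently combined these facts to show that $\log N_1(n)$ has order $\log^2n$ when $f(m)\ge2m$, and he located the critical Hausdorff gauge up to a constant in the exponent. He states as an open problem the order of $\log N_1(n)$ for $m+1\le f(m)<2m$, where the known bounds were $\log n$ and $\log^2 n$. To our knowledge the leading constant was not known for any slope greater than one.

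We settle both the order and the constant. The following behaviors occur for $e=1,2$.
\begin{enumerate}
\item If $f(m)\sim\alpha m$ with $\alpha>1$, then $\log N_e(n)\sim\log^2n/(2\log\rho_e)$. Here $\rho_e=\rho_e(\alpha)$ is the root greater than $1$ of
\begin{equation}\label{eq:rho}
\rho^{k+e+1}=(\rho^e+1)\bigl((1-\theta)\rho+\theta\bigr),
\end{equation}
where $k$ and $\theta$ are the integer and the fractional part of $\alpha-1$ (Theorem \ref{th:const} and Corollary \ref{cor:asym}).
\item If $f(m)=m+g(m)$ with $g$ integer-valued, nondecreasing and $o(m)$, then $\log N_e(n)$ has the order of
$$\log n+\log g(n)+\log g(g(n))+\cdots .$$
For instance, $N_e$ is polynomial for $g(m)=\lceil\sqrt m\,\rceil$, while $\log N_e(n)$ has order $\log^2n/\log\log n$ when $g(m)$ is about $m/\log m$.
\end{enumerate}
Theorem \ref{th:order} gives the order by a single formula for all increasing integer-valued $f$. From the first statement we deduce the exact critical gauge in the question of \cite{MM12} for base-$q$ expansions, and the asymptotic number of bits needed to store a string of bounded substring complexity. Recurrent words behave differently: $N_0$ stays polynomial for all slopes below $3/2$, and this threshold is sharp (Theorem \ref{th:rec}).

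Our lower bounds optimize the construction of \cite{KNP}; the main work is in the upper bounds. These rest on two facts. First, a word of linear complexity is determined, up to a small amount of information, by the lengths of its highly periodic stretches. Second, these lengths satisfy a linear recurrence inequality with nonnegative coefficients, and (\ref{eq:rho}) is its characteristic equation.

Section \ref{sec:aux} fixes the notation. In Section \ref{sec:runs} we show that periodic stretches force many factors, and in Section \ref{sec:code} we describe a word by these stretches. The leading constant is found in Section \ref{sec:const} and the general order of growth in Section \ref{sec:order}. Section \ref{sec:rec} treats recurrent words and states two open problems.

\section{Auxiliary facts and notation}\label{sec:aux}

Logarithms are natural, $t^+=\max\{t,0\}$, and $F\asymp G$ means that $F=O(G)$ and $G=O(F)$. Implied constants depend only on $f$ and $q$. We fix $A$ such that $f(m)\le Am$ for all $m\ge1$.

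Letters of a word are indexed from $0$, and $u[i,j)=u[i]\cdots u[j-1]$. A word $u$ of length $n$ is \emph{$e$-admissible} if it is counted by $N_e(n)$. Every such word satisfies $p_u\le f$. For $e\le1$ we may assume that $u$ is a prefix of the infinite word $w$, since deleting a prefix of $w$ does not increase the complexity and preserves recurrence.

A \emph{run} of $u$ is an interval $[\sigma,\tau)$ such that the least period $d$ of $u[\sigma,\tau)$ is at most $(\tau-\sigma)/2$, and this period extends neither to the left nor to the right. The run has period $d$, length $a=\tau-\sigma$ and \emph{shape} $(d,a)$. It is \emph{inner} if $\sigma>0$ and $\tau<n$, and a shape is inner if some inner run has it. A shape is always counted once, however many runs have it. We use the following standard consequences of the theorem of Fine and Wilf \cite{FW}.

\begin{lemma}\label{lem:fw}
An occurrence of a factor whose least period $d$ is at most half its length lies in a run of period $d$. A factor of length at least $2d$ inside a run of period $d$ has least period $d$. Two different runs of periods $d$ and $d'$ have fewer than $d+d'$ positions in common.
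\end{lemma}

A factor of a word is \emph{special} if it is followed in that word by at least two different letters. In an infinite word the number of special factors of length $m$ is at most $p_w(m+1)-p_w(m)$. This difference is controlled by a theorem of Cassaigne \cite{Cas}; see also \cite{CN}.

\begin{lemma}[Cassaigne]\label{lem:cas}
For all $A$ and $q$ there is $B$ such that every infinite word $w$ on $q$ letters with $p_w(m)\le Am$ for all $m\ge1$ satisfies $p_w(m+1)-p_w(m)\le B$ for all $m\ge1$.
\end{lemma}

Finally, we need a second description of $\rho_e$. For $e\in\{1,2\}$ and $r>1$ put
\begin{equation}\label{eq:eps}
\varepsilon_e(r)=\frac{r}{(r-1)(r^e+1)}+\sum_{l\ge1}\Bigl(1-\frac{r^{l+e}}{r^e+1}\Bigr)^+ .
\end{equation}

\begin{lemma}\label{lem:rho}
The function $\varepsilon_e$ is decreasing, and on every bounded part of $(1,\infty)$ it satisfies $|\varepsilon_e(r)-\varepsilon_e(r')|\ge c|r-r'|$ for some $c>0$. For $\alpha>1$, equation (\ref{eq:rho}) has a unique root $\rho_e(\alpha)>1$, and $\varepsilon_e(\rho_e(\alpha))=\alpha-1$.
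\end{lemma}

\begin{proof}
The sum in (\ref{eq:eps}) is nonincreasing, and the derivative of the first term is negative and bounded away from $0$ on bounded sets. This gives the first claim. The left side of (\ref{eq:rho}) is smaller than the right side at $1$ and larger near infinity, so a root $\rho>1$ exists. Any such root satisfies $\rho^{k+e}\le\rho^e+1\le\rho^{k+e+1}$. Hence the terms of the sum with $l\le k$ need no truncation and the others vanish. Summing the geometric progression we get
$$\varepsilon_e(\rho)=k+\frac{\rho+\rho^{e+1}-\rho^{k+e+1}}{(\rho-1)(\rho^e+1)}=k+\theta .$$
Uniqueness follows from monotonicity.
\end{proof}

In particular, $\rho_e(\alpha)$ is a decreasing and locally Lipschitz function of $\alpha$.

\section{Runs force factors}\label{sec:runs}

In this section we bound the complexity of a word $u$ of length $n$ from below in terms of its shapes. The method is to record what a window shows about the run passing through one marked point of the window.

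Fix integers $D\ge1$ and $x,y>D$. Suppose that $[z-D,z+D)$ lies in a run $[\sigma,\tau)$ of period $d\le D$. This run is unique by Lemma \ref{lem:fw}. The \emph{type} of the position $z$ is the triple
$$\bigl(d,\ \min\{z-\sigma,x\},\ \min\{\tau-z,y\}\bigr).$$
If the window $u[z-x,z+y)$ exists, it determines the type. Indeed, $d$ is the least period of $u[z-D,z+D)$, and the other two entries tell how far this period extends inside the window. So positions of different types have different windows. Runs supply types in two ways.
\begin{enumerate}
\item[(a)] A run of shape $(d,a)$ with $d\le D$ supplies the types $(d,t,a-t)$ with $D\le t<x$ and $D\le a-t<y$. There are at least
$$\min\{a,x,y,x+y-a\}-2D$$
of them, and different shapes supply different types.
\item[(b)] A run of period $d\le D$ and length at least $x+y$ supplies the types $(d,t,y)$ with $D\le t\le x$ and $(d,x,t)$ with $D\le t<y$. There are more than $x+y-2D$ of them. They differ from the types in (a), and different periods supply different types.
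\end{enumerate}

Let $E\ge16$ be a parameter; implied constants will not depend on it. Call a shape \emph{steep} if $a\ge Ed$. For a period $d$ that has a steep shape, let $a^*(d)$ be the largest length of a run of that period.

\begin{lemma}\label{lem:sparse}
Let $p_u\le f$ and let $t\ge1$ be real.
\begin{enumerate}
\item[(i)] There are $O(1)$ steep shapes with $t\le a\le2t$.
\item[(ii)] There are $O(1)$ periods $d$ with $Ed\le t\le a^*(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $x+y$ positions have no window, so there are at most $(A+1)(x+y)$ types. We may assume that the set to be counted is nonempty. For (i) take $x=y=\lceil2t\rceil$ and $D=\lfloor2t/E\rfloor$. By (a), each shape supplies at least $a-2D\ge t/2$ types. For (ii) take $x=y=\lfloor t/2\rfloor$ and $D=\lfloor t/E\rfloor$. By (b), each period supplies at least $t/2$ types.
\end{proof}

By (i) there are $O(\log n)$ steep shapes, and those of length at most $t$ have total length $O(t)$. Integrating (ii) against $dt/t$ gives
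\begin{equation}\label{eq:top}
\sum_d\log\frac{a^*(d)}{Ed}=O(\log n).
\end{equation}
The quantity that will govern the number of words is
$$\Phi(u)=\sum_{(d,a)\ \mathrm{steep}}\log\frac{a}{Ed}.$$
By (\ref{eq:top}), removing a bounded number of shapes for each period changes $\Phi(u)$ by $O(\log n)$. In particular we can always restrict the sum to inner shapes, since for each $d$ at most two runs of period $d$ touch an end of $u$.

We now count types more carefully. Each free end of the word will cost $x$ factors.

\begin{proposition}\label{prop:count}
Let $u$ be $e$-admissible, $e\in\{0,1,2\}$, and let $D,x,m$ be integers with $1\le D<x\le m/2$. Suppose that $u$ has two different inner runs of period at most $D$ and length at least $m$. Then for every set $\mathcal C$ of inner shapes of period at most $D$,
\begin{equation}\label{eq:count}
f(m)\ \ge\ m-ex-4D+\sum_{(d,a)\in\mathcal C}\bigl(\min\{a,x,m-a\}-4D\bigr).
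\end{equation}
\end{proposition}

\begin{proof}
Discard the shapes whose term is not positive, so that $4D<a<m$ for the others. Put $y=m-x\ge x$.

Let $e\le1$. Inner runs of $u$ are runs of the infinite word $w$, and we take types and windows in $w$. By (a) and (b) we have at least
$$m-2D+\sum_{\mathcal C}\bigl(\min\{a,x,m-a\}-2D\bigr)$$
types. Choose one position of each type. At most $x$ of these positions are smaller than $x$, and the others have pairwise different windows. This proves the case $e=1$. If $w$ is recurrent, every inner run reappears arbitrarily far to the right together with its two neighboring letters, so no type is lost. This proves the case $e=0$.

Let $e=2$, and let $[\sigma_1,\tau_1)$ and $[\sigma_2,\tau_2)$ be the two long runs, with $\sigma_1<\sigma_2$. Call a shape of $\mathcal C$ \emph{left} if some inner run of this shape starts before $\sigma_2$, and \emph{right} otherwise.

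By Lemma \ref{lem:fw}, a run of period at most $D$ that starts before $\sigma_2$ ends before $\sigma_2+2D$. So the types supplied by the left shapes and by the first long run are attained at positions $z<\sigma_2+D$, for which $z+y\le\tau_2$. As above, $u[0,\tau_2)$ has at least
$$m-2D-x+\sum_{\mathrm{left}}\bigl(\min\{a,x,m-a\}-2D\bigr)$$
factors of length $m$.

By the same lemma, an inner run of a right shape ends after $\tau_2$ and starts after $\tau_2-2D$. For these runs we use (a) with $x$ and $y$ exchanged. The positions involved satisfy $z>\tau_2-D\ge y$, and at most $x$ of them exceed $n-x$. We obtain at least
$$-x+\sum_{\mathrm{right}}\bigl(\min\{a,x,m-a\}-2D\bigr)$$
different factors of length $m$. Each of them contains a whole run of a right shape together with its two neighboring letters, so none of them occurs in $u[0,\tau_2)$. Adding the two counts gives (\ref{eq:count}).
\end{proof}

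\section{Describing a word by its runs}\label{sec:code}

The Lempel--Ziv description of a word of linear complexity has $O(\log n)$ phrases and spends $O(\log n)$ bits on each. The aim of this section is to show that only the steep shapes need to be paid for at this rate.

\begin{proposition}\label{prop:code}
For $n\ge2$ and $\Phi_0\ge0$, the number of words $u$ of length $n$ with $p_u\le f$ and $\Phi(u)\le\Phi_0$ is at most
$$\exp\bigl((1+1/E)\,\Phi_0+O(\log n\,\log E)\bigr).$$
\end{proposition}

The proof uses the classical decomposition of a word at its special factors, as in \cite{Fer}, and we split it into two lemmas. Let $v=u\#$, where $\#$ is a new letter; $u$ and $v$ have the same runs. The infinite word $u\#\#\cdots$ has complexity at most $(A+1)m$. By Lemma \ref{lem:cas}, $v$ therefore has $O(1)$ special factors of each length.

The \emph{$m$-window} at a position $j\ge m$ now means $v[j-m,j)$. We call $j$ an \emph{$m$-cut} if this window is special in $v$. The $m$-cuts divide $v$ into words that we call \emph{$m$-pieces}. A suffix of a special factor is special, so every $2m$-cut is an $m$-cut.

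\begin{lemma}\label{lem:pieces}
There are $O(1)$ different $m$-pieces, and each has length $O(m)$.
\end{lemma}

\begin{proof}
A window that is not special determines the next letter, or ends with $\#$. So a piece that starts at a cut $j$ is determined by the window at $j$ and the letter $v[j]$. Only the first piece does not start at a cut. The windows at positions strictly inside a piece are pairwise different, since otherwise $v$ would continue periodically and never reach $\#$. Hence the length of a piece is at most $m+p_v(m)+1$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that we are given $m$, the list of $m$-pieces, and the list of the integers $\lfloor a/d\rfloor$ for the steep shapes with $m\le a<2m$. Then there are at most $E^{O(1)}$ possibilities for the list of $2m$-pieces.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pieces} it suffices to describe one $2m$-piece $v[b,b')$. We have $b'-b=O(m)$, and there is no $2m$-cut strictly between $b$ and $b'$.

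The \emph{zone} of a run $[\sigma,\tau)$ of period $d\le m/3$ and length at least $m$ is the interval $[\sigma+m,\tau]$. By Lemma \ref{lem:fw}, different zones are disjoint and their left ends are more than $m/3$ apart. So $O(1)$ zones meet $[b,b']$. At a position outside all zones the $m$-window has least period greater than $m/3$, so its occurrences are more than $m/3$ apart. Hence $[b,b']$ contains $O(1)$ $m$-cuts outside the zones.

Inside a zone the set of $m$-cuts is periodic with period $d$. It has $O(1)$ elements per period, because the windows at $d$ consecutive positions are different. Let $[\lambda,\lambda']$ be the intersection of the zone with $[b,b']$, so that
$$\lambda=\max\{\sigma+m,b\},\qquad\lambda'=\min\{\tau,b'\}.$$
If this interval contains $m$-cuts, the factor between the first and the last of them has the form $Y^hY'$. Here $Y$ and $Y'$ are products of $O(1)$ $m$-pieces, $|Y|=d$ when $h\ge1$, and
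\begin{equation}\label{eq:h}
h=(\lambda'-\lambda)/d+O(1).
\end{equation}
Thus $v[b,b')$ is a product of $O(1)$ $m$-pieces and $O(1)$ powers $Y^h$. Apart from the exponents there are $O(1)$ such expressions, and the expression tells us each $d=|Y|$. If $d>m/E$, then $h=O(E)$. It remains to show that there are $O(1)$ possibilities for $h$ when $d\le m/E$ and $h\ge2$. In this case $\lambda'-\lambda\ge2d$.

We first claim that $\lambda'-\sigma\le2m+d$. Otherwise the $2m$-window at $\tau$ also occurs at $\tau-d$, and it is special because $v[\tau]\ne v[\tau-d]$. Then all positions of $[\sigma+2m,\tau]$ congruent to $\tau$ modulo $d$ are $2m$-cuts. One of them lies strictly between $\max\{\lambda,\sigma+2m\}$ and $\lambda'$, which is impossible.

Now let $\mu\in\{\lambda,\lambda'\}$ and suppose that $m<\mu-\sigma<2m$. Then $\mu$ equals $\tau$ or is a $2m$-cut. If $\mu=\tau$, then $(d,\mu-\sigma)$ is a shape. If $\mu$ is a $2m$-cut, its $2m$-window contains the position $\sigma-1$, and some occurrence of this window is followed by a letter other than $v[\mu-d]$. The last $\mu-\sigma$ letters of that occurrence form a run of period $d$, so again $(d,\mu-\sigma)$ is a shape. It is steep because $m\ge Ed$.

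Consequently each of $(\lambda-\sigma)/d$ and $(\lambda'-\sigma)/d$ is within $1$ of $m/d$, of $2m/d$, or of an integer in the given list. The list has $O(1)$ entries by Lemma \ref{lem:sparse}, so (\ref{eq:h}) leaves $O(1)$ possibilities for $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:code}]
There are $O(1)$ possibilities for the list of $1$-pieces, and for $m>n$ the only $m$-piece is $v$. Apply Lemma \ref{lem:step} for $m=1,2,4,\dots$. We find that $u$ is determined, up to $E^{O(\log n)}$ choices, by the sequence of the integers $\lfloor a/d\rfloor$ over all steep shapes; these choices include the number of entries used at each step. The sequence has $K=O(\log n)$ terms, and their product is at most $P=\exp(\Phi_0)E^K$. The number of such sequences is at most
$$\sum_{h_1,\dots,h_K\ge1}\Bigl(\frac{P}{h_1\cdots h_K}\Bigr)^{1+1/E}\le P^{1+1/E}(1+E)^K,$$
which completes the proof.
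\end{proof}

\section{The leading constant}\label{sec:const}

We can now treat bounds with a given slope.

\begin{theorem}\label{th:const}
Let $\alpha>1$ and $f(m)=\alpha m+O(1)$, with $f(m)\ge m+1$. Then for $e=1,2$,
$$\log N_e(n)=\frac{\log^2n}{2\log\rho_e(\alpha)}+O(\log n\,\log\log n).$$
\end{theorem}

The reason is that $f$ allows one new run length each time the scale is multiplied by $\rho_e$, and a run of length $a$ carries about $\log a$ units of information. Summing $\log a$ over a geometric progression up to $n$ gives the main term. Some values are listed below.
$$
\begin{array}{c|cc|cc}
\alpha&\rho_1&1/(2\log\rho_1)&\rho_2&1/(2\log\rho_2)\\ \hline
3/2&1+\sqrt2&0.567&1.839&0.821\\
2&(1+\sqrt5)/2&1.039&1.466&1.308\\
3&1.325&1.778&1.272&2.078
\end{array}
$$
As $\alpha\to\infty$, both constants are asymptotic to $\alpha/(2\log2)$.

We write $\rho=\rho_e(\alpha)$ and begin with the construction. The \emph{gaps} of a binary word that starts with $1$ are the distances $a_0,a_1,\dots$ between consecutive ones. Such a word has at most $m+1$ factors of length $m$ with at most one $1$. Any other factor is determined by the index $j$ of its first gap and the number $t$ of its leading zeros. Here $t<m-a_j$, and moreover $t<a_{j-1}$ if $j\ge1$ and $t=0$ if $j=0$. Therefore
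\begin{equation}\label{eq:gaps}
p(m)\le m+1+\mathbf 1_{m>a_0}+\sum_{j\ge1}\min\{a_{j-1},(m-a_j)^+\}.
\end{equation}

\begin{lemma}\label{lem:lower}
There are constants $0<c<1$ and $C\ge2/c$ with the following property. Let $0<\gamma\le1$, $r=\rho+\gamma$ and $b=C/\gamma$, and choose integers
$$a_j\in[\,br^j,(1+c\gamma)br^j\,],\qquad j\ge0.$$
If $e=1$, the infinite word with gaps $a_0,a_1,\dots$ has complexity at most $f$. If $e=2$ and $a_0+\dots+a_{J-1}\le n/2-1$, the same holds for the word of length $n$ that begins and ends with $1$ and has the gaps
$$a_0,a_2,a_4,\dots,G,\dots,a_5,a_3,a_1 .$$
Here $a_0,\dots,a_{J-1}$ are each used once and $G$ takes up the remaining length.
\end{lemma}

\begin{proof}
For $e=2$ and $m>n/2$ the complexity is at most $n-m+1\le m+1$. For $e=2$ and $m\le n/2$ no factor contains both ends of the gap $G\ge n/2$, and we count as in (\ref{eq:gaps}) from each end of the word. So in both cases it suffices to show that $f(m)$ is at least
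\begin{equation}\label{eq:ramps}
m+1+e\,\mathbf 1_{m>b}+\sum_{j\ge e}\min\{a_{j-e},(m-a_j)^+\}.
\end{equation}
For $m\le b$ this expression equals $m+1$. In general the sum in it is at most $(1+c\gamma)\,bF(m/b)$, where
$$F(t)=\sum_{j\in\mathbb Z}\min\{r^{j-e},(t-r^j)^+\}.$$
Put $t_j=r^j+r^{j-e}$. We have $F(rt)=rF(t)$ and
$$F(t_0)=\frac{r^{1-e}}{r-1}+\sum_{l\ge1}(t_0-r^l)^+=\varepsilon_e(r)\,t_0 .$$
Every summand of $F$ is convex on each interval $[t_j,t_{j+1}]$. Hence $F(t)\le\varepsilon_e(r)\,t$ for all $t>0$.

By Lemma \ref{lem:rho}, $\varepsilon_e(r)\le\alpha-1-2c_1\gamma$ for some constant $c_1>0$. If $c$ is small, then $(1+c\gamma)\varepsilon_e(r)\le\alpha-1-c_1\gamma$. For $m>b$ the expression (\ref{eq:ramps}) is then at most $\alpha m+3-c_1C$, which is at most $f(m)$ if $C$ is large.
\end{proof}

The next lemma shows that no admissible word has substantially denser run lengths.

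\begin{lemma}\label{lem:upper}
Let $n$ be large and $E=\lceil\log^2n\rceil$. Every $e$-admissible word $u$ of length $n$ satisfies
$$\Phi(u)\le\frac{\log^2n}{2\log\rho}+O(\log n).$$
\end{lemma}

\begin{proof}
Let $M(t)$ be the number of inner steep shapes with $Ed\le t\le a$. Then
$$\Phi(u)=\int_1^nM(t)\,\frac{dt}t+O(\log n).$$
The set where $M\le1$ contributes at most $\log n$ to the integral. The set where $M\ge2$ is a union of $O(\log n)$ maximal closed intervals. Let $[s,s']$ be one of them, and put $\Lambda=\log(s'/s)$. Let $a_1\le\dots\le a_J$ be the lengths of the inner steep shapes with length in $[s,s']$, one for each shape. Just to the right of $s'$ we have $M\le1$, so at most one shape with $a>s'$ is counted by $M$ on $[s,s']$. Hence
\begin{equation}\label{eq:comp}
\int_s^{s'}M(t)\,\frac{dt}t\le\Lambda+\sum_{i=1}^J\log\frac{a_i}s .
\end{equation}

Put $T_j=a_1+\dots+a_j$ and $T_0=0$. Let $J'$ be the number of $i$ with $a_i\le s'/2$; by Lemma \ref{lem:sparse}, $J-J'=O(1)$. Fix $j$ with $e+1\le j\le J'-k$, and put
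$$x=a_{j-e},\qquad m=a_j+a_{j-e},\qquad D=\lfloor m/E\rfloor\ge1 .$$
We claim that
\begin{equation}\label{eq:key}
(\alpha-1)m\ \ge\ T_{j-e}+\sum_{l=1}^k(m-a_{j+l})-O(D\log E).
\end{equation}
If $x\le D$ this is clear, since $T_{j-e}=O(x)$ and $m-a_{j+l}\le x$. Let $x>D$. As $m\in[s,s']$, we have $M(m)\ge2$, which provides the two long runs required in Proposition \ref{prop:count}. Apply that proposition to the shapes with $i\le j+k$ and $D<a_i<m$. They have period at most $D$, and there are $O(\log E)$ of them. For these shapes
$$\min\{a_i,x,m-a_i\}=
\begin{cases}
a_i,&i\le j-e,\\
x,&j-e<i\le j,\\
m-a_i,&i>j.
\end{cases}$$
The $e$ middle terms cancel the term $-ex$ in (\ref{eq:count}). The omitted lengths $a_i\le D$ have sum $O(D)$, and the omitted lengths $a_i\ge m$ give nonpositive terms in (\ref{eq:key}). Since $f(m)\le\alpha m+O(D)$, the claim follows.

The error in (\ref{eq:key}) is at most $\eta m$, where $\eta>0$ is a constant multiple of $(\log E)/E$. Put $\theta'=\theta+\eta$, which is less than $1$ for large $n$. Substituting $\alpha-1=k+\theta$ and $m=T_j-T_{j-1}+T_{j-e}-T_{j-e-1}$, we obtain
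\begin{equation}\label{eq:rec}
T_{j+k}\ \ge\ (1-\theta')(T_j+T_{j-e})+\theta'(T_{j-1}+T_{j-e-1}).
\end{equation}
This bounds $T_{j+k}$ from below by a combination of the $k+e+1$ preceding terms with nonnegative coefficients. (For $k=0$, move $(1-\theta')T_j$ to the left and divide by $\theta'$.) By (\ref{eq:rho}), the powers of $r=\rho_e(\alpha+\eta)$ satisfy (\ref{eq:rec}) with equality.

Let $1\le i\le J'$. The inequality $T_l\ge T_i\,r^{l-i-k-e}$ holds for $i\le l\le i+k+e$ because $T$ is increasing. By (\ref{eq:rec}) and induction it holds for all $i\le l\le J'$. Since $T_{J'}=O(s')$ and $J-J'=O(1)$, we conclude that $a_i=O(s'r^{-(J-i)})$ for all $i\le J$. Therefore
$$\sum_{i=1}^J\log\frac{a_i}s\le\sum_{l\ge0}\bigl(\Lambda+O(1)-l\log r\bigr)^+\le\frac{\Lambda^2}{2\log r}+O(\Lambda+1).$$
The numbers $\Lambda$ of all the intervals have sum at most $\log n$. So (\ref{eq:comp}) gives $\Phi(u)\le\log^2n/(2\log r)+O(\log n)$. Finally $\rho-r=O(\eta)$ by Lemma \ref{lem:rho}, and $\eta\log^2n=O(\log\log n)$.
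\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}]
The upper bound follows from Lemma \ref{lem:upper} and Proposition \ref{prop:code}. For the lower bound use Lemma \ref{lem:lower} with $\gamma=1/\log n$. There are at least $cCr^j-1\ge r^j$ choices for $a_j$. The condition $a_0+\dots+a_{J-1}\le n/2-1$ holds for all choices with some
$$J=\frac{\log n}{\log r}-O(\log\log n).$$
Different choices of $a_0,\dots,a_{J-1}$ give different words of length $n$ (prefixes, if $e=1$). Thus $N_e(n)\ge r^{J(J-1)/2}$, and $r=\rho+1/\log n$ gives the stated bound.
\end{proof}

If $f(m)\sim\alpha m$ and $1<\alpha'<\alpha<\alpha''$, then $f$ lies between $\max\{m+1,\alpha'm-C\}$ and $\alpha''m+C$ for some $C$. Since $\rho_e$ is continuous, we get the following.

\begin{corollary}\label{cor:asym}
If $f(m)\sim\alpha m$ with $\alpha>1$, then $\log N_e(n)\sim\log^2n/(2\log\rho_e(\alpha))$ for $e=1,2$.
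\end{corollary}

Taking $f(m)=\alpha m$ and $e=2$ sharpens the bounds of \cite{KNP} for constant substring complexity.

\begin{corollary}
Let $\alpha\ge2$. On a fixed alphabet of at least two letters, the number of bits necessary and sufficient to represent all strings of length $n$ and substring complexity at most $\alpha$ is
$$(1+o(1))\,\frac{(\log_2n)^2}{2\log_2\rho_2(\alpha)} .$$
\end{corollary}

Identify the alphabet with $\{0,\dots,q-1\}$, and let $C(f)$ be the set of reals in $[0,1]$ that have a base-$q$ expansion of complexity at most $f$. For small $t$ put $h_\lambda(t)=\exp(-\lambda(\log\log(1/t))^2)$.

\begin{corollary}
Let $f(m)\sim\alpha m$ with $\alpha>1$, and let $\lambda_0=1/(2\log\rho_1(\alpha))$. The Hausdorff measure of $C(f)$ with gauge $h_\lambda$ is zero for $\lambda>\lambda_0$ and infinite for $0<\lambda<\lambda_0$.
\end{corollary}

\begin{proof}
The set $C(f)$ is covered by $N_1(n)$ intervals of length $q^{-n}$, and $N_1(n)h_\lambda(q^{-n})\to0$ for $\lambda>\lambda_0$.

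Let $\lambda<\lambda_0$. Decreasing $f$ and $\alpha$ slightly, we may assume that $f(m)=\alpha m+O(1)$. In Lemma \ref{lem:lower} fix $\gamma$ so small that $\lambda<1/(2\log r)$, and choose the gaps independently and uniformly. This defines a probability measure on $C(f)$. Any given prefix of length $n$ has probability at most $\exp(-\log^2n/(2\log r)+O_\gamma(\log n))$. An interval of length $t\in(q^{-n-1},q^{-n}]$ meets at most three closed $q$-adic intervals of length $q^{-n}$, so its measure is $o(h_\lambda(t))$ as $t\to0$. The mass distribution principle concludes the proof.
\end{proof}

\section{The order of growth for an arbitrary bound}\label{sec:order}

When $f(m)/m$ comes close to $1$, the main term of Theorem \ref{th:const} tends to zero and a different description is needed. Let $f$ be integer-valued and strictly increasing, so that $g(m)=f(m)-m$ is positive and nondecreasing. For $n\ge10$ define
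$$n_0=n,\qquad n_{i+1}=\min\{g(n_i),\lfloor n_i/10\rfloor\},$$
and stop at the first index $I$ with $n_I<10$. Put
$$H(n)=\log n_0+\log n_1+\dots+\log n_{I-1}.$$

\begin{theorem}\label{th:order}
For every strictly increasing integer-valued $f$ with $m+1\le f(m)=O(m)$,
$$\log N_1(n)\asymp\log N_2(n)\asymp H(n).$$
\end{theorem}

\begin{proof}
\textbf{Lower bound.} For each even $i$ with $2\le i\le I-2$ choose a gap in $[n_i,2n_i)$. Form the binary word that starts with $1$, has these gaps in increasing order, and ends with $000\cdots$. If no gap is smaller than $m$, then $p(m)\le m+1$. Otherwise let the largest gap smaller than $m$ have index $i$. The gaps preceding it have sum at most $3n_{i+2}$, so (\ref{eq:gaps}) gives
$$p(m)\le m+2+3n_{i+2}\le m+n_{i+1}\le m+g(n_i)\le f(m).$$
All the ones lie in the prefix of length $n$. Hence $\log N_1(n)$ is at least the sum of $\log n_i$ over these $i$, which is at least $(H(n)-3\log n)/2$. The words with a single $1$ show that $N_1(n)\ge n$. Together these bounds give $\log N_1(n)\ge H(n)/5$.

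\textbf{Upper bound.} Take $E=32$. By Proposition \ref{prop:code} it suffices to show that $\Phi(u)=O(H(n))$ for every $2$-admissible $u$ of length $n$.

Fix a period $d$, and let $a_1<\dots<a_J$ be the lengths of its inner steep shapes. Call $a_j$ \emph{ordinary} if $J\ge2$ and $2a_j\le a_{J-1}$. By Lemma \ref{lem:sparse}, each period has $O(1)$ steep shapes that are not ordinary. By (\ref{eq:top}), they contribute $O(\log n)$ to $\Phi(u)$ altogether.

Let $a_j$ be ordinary and $j\ge3$. Apply Proposition \ref{prop:count} with $D=d$, $x=a_{j-2}$, $m=a_j+a_{j-2}$ and the three shapes of lengths $a_{j-2},a_{j-1},a_j$. It gives $f(m)\ge m+x-16d\ge m+x/2$. Thus
\begin{equation}\label{eq:chain}
a_{j-2}\le2g(2a_j).
\end{equation}
It follows that each interval $(n_{i+1},n_i]$ contains $O(1)$ ordinary lengths of period $d$. If $n_{i+1}=\lfloor n_i/10\rfloor$, this is Lemma \ref{lem:sparse}(i). If $n_{i+1}=g(n_i)$, then by (\ref{eq:chain}) all but two of the ordinary lengths not exceeding $n_i/2$ are at most $2n_{i+1}$. Lemma \ref{lem:sparse}(i) then applies to $(n_{i+1},2n_{i+1}]$ and to $(n_i/2,n_i]$.

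Consider the pairs $(d,i)$ for which $(n_{i+1},n_i]$ contains an ordinary length of period $d$. If $Ed>n_{i+1}$, then $Ed$ belongs to this interval, so $i$ is determined by $d$. By (\ref{eq:top}), such pairs contribute $O(\log n)$ in total. Otherwise $Ed\le n_{i+1}\le a^*(d)$. By Lemma \ref{lem:sparse}(ii) there are $O(1)$ such $d$ for each $i$, and they contribute $O(\log n_i)$. Summing over $i$ proves the theorem.
\end{proof}

In particular, $N_1$ and $N_2$ are polynomially bounded exactly when $H(n)=O(\log n)$. This is the case if $g(m)=O(m^\beta)$ for some $\beta<1$. If $g(m)\asymp m/(\log m)^\beta$ with $\beta>0$, then $H(n)\asymp\log^2n/\log\log n$.

\section{Recurrent words}\label{sec:rec}

For slopes close to $1$, the words constructed above keep their complexity low by placing every run so near an end that it is seen in few windows. A recurrent word cannot do this. Ormes and Pavlov \cite{OP} found that $3/2$ is the critical slope for a recurrent sequence that is not uniformly recurrent. The same number turns out to be critical for counting, and our lower bound uses words of the kind they consider.

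\begin{theorem}\label{th:rec}
If $\limsup f(m)/m<3/2$, then $N_0(n)=n^{O(1)}$. If $\liminf f(m)/m>3/2$, then $\log N_0(n)\asymp\log^2n$.
\end{theorem}

\begin{proof}
Suppose that $f(m)\le(3/2-\gamma)m$ for large $m$, with $\gamma>0$, and fix $E\ge16$ with $E>4/\gamma$. Let $u$ be $0$-admissible, and let $a$ be an ordinary length of period $d$, as defined in the proof of Theorem \ref{th:order}. Proposition \ref{prop:count} with $e=0$, $D=d$, $x=a$, $m=2a$ and the single shape $(d,a)$ gives
$$f(2a)\ge3a-8d>(3-2\gamma)a.$$
So $a$ is bounded. By (\ref{eq:top}), $\Phi(u)=O(\log n)$, and Proposition \ref{prop:code} gives the first statement.

In the second statement the upper bound follows from Theorem \ref{th:const}. For the lower bound fix a large integer $Q$, choose integers $a_j\in[Q^{j+1},2Q^{j+1})$, and put
$$B_0=1,\qquad B_{j+1}=B_j\,0^{a_j}B_j .$$
The limit $w$ of these words is recurrent, and $b_j=|B_j|$ satisfies $b_j\le4Q^j$.

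A special factor of $w$ that contains a $1$ ends with $10^{a_j}$ for some $j$. Where it is followed by $1$, the text up to that point ends with $B_j0^{a_j}$, and this is preceded by more than $a_j$ zeros or by the beginning of $w$. Where it is followed by $0$, the text ends with $10^{a_j}B_j0^{a_j}$. So the factor is a suffix of $0^{a_j}B_j0^{a_j}$ of length greater than $a_j$. The only other special factors are the powers of $0$. Hence $p_w(m)\le m+1$ for $m\le a_0$. For $a_j<m\le a_{j+1}$ we use $\sum_{i<j}(a_i+b_i)<b_j$ to get
$$p_w(m)\le m+1+b_j+\min\{a_j+b_j,m-a_j\}\le\tfrac32m+\tfrac32b_j+1\le\Bigl(\frac32+\frac7Q\Bigr)m .$$
Thus $p_w\le f$ if $Q$ is large. The prefix of length $n$ determines every $a_j$ with $4Q^{j+1}\le n$, and there are $Q^{j+1}$ choices for $a_j$. So $\log N_0(n)$ is at least a constant times $\log^2n$.
\end{proof}

We have not determined the constant in the second statement. A recurrent word must return to its short runs after each long one, and Proposition \ref{prop:count} does not account for the factors created by these returns.

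\begin{problem}
Let $f(m)\sim\alpha m$ with $\alpha>3/2$. Does $\log N_0(n)/\log^2n$ converge, and what is the limit?
\end{problem}

In the polynomial range the error term of Proposition \ref{prop:code} has the same order as the main term, so our method does not give the degree.

\begin{problem}
What is the degree of growth of $N_1(n)$ for $f(m)=m+\lceil m^\beta\rceil$ with $0<\beta<1$?
\end{problem}

\section{Conclusion and remarks}

We have found the order of $\log N_1$ and $\log N_2$ for every increasing integer-valued bound between $m+1$ and a linear function, and their exact asymptotics whenever the bound has a slope greater than one. The constants do not depend on the size of the alphabet, and the extremal examples are binary words with logarithmically many ones. All superpolynomial growth comes from the lengths of highly periodic runs: by Proposition \ref{prop:code}, words of linear complexity in which the exponents of all repetitions are bounded by a constant are only polynomially many.

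\end{document}
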